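# Maximum Latency Beyond the Price of Anarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum latency of a flow measures a congested network by the experience of its slowest traveler. Minimizing it is NP-hard. Since 2004 the best approximation algorithm known for polynomial latencies has been selfish routing itself. Its guarantee is the price of anarchy, which is $4/3$ for affine latencies and $\Theta(p/\log p)$ for degree $p$. How much better can an efficient central planner do?

We answer this question asymptotically for networks with one source and one sink. We first show how to route a $1-\varepsilon$ fraction of the demand with maximum latency at most $2\ln(1/\varepsilon)+3$ times the optimum, improving the previous factor $1/\varepsilon$. This gives a $(2+o(1))\ln p$ approximation for the full demand whenever latencies are convex with elasticity at most $p$. Next, we prove that both bounds are optimal, including the constant 2, unless P = NP. For polynomials of degree $p$ with nonnegative coefficients, the approximation threshold is $\Theta(\log p)$. Finally, we show that the price of anarchy can be beaten in every fixed degree, although even affine latencies admit no approximation scheme.

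## 1 Introduction

A short average travel time is little comfort to the commuter who is sent on a long detour, or to the video call whose last packets arrive late. In such settings the natural objective is the latency of the slowest route in use. This objective is not convex, because a route stops counting as soon as it is abandoned.

Correa, Schulz and Stier-Moses [2007] proved that the problem is NP-hard. They also showed that a Nash equilibrium is an approximate solution. All travelers in an equilibrium have the same latency, so the *price of anarchy* for the average bounds the maximum as well. To our knowledge, this guarantee has not been improved for polynomial latencies, and an approximation scheme has not been ruled out for any fixed degree.

*This paper determines the growth rate of the best achievable guarantee.*

**Example: A road that keeps widening.** Divide a road into stages of $Q$ parallel lanes, where one lane per stage has latency 1 and the others have latency 0. At each stage an on-ramp adds just enough traffic to fill the slow lane. If newcomers take that lane, nobody is delayed twice.

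Now spread the congestion evenly, so that every lane has latency $1/Q$. Travelers who cross $k$ stages lose $k/Q$, and they form about an $e^{-k/Q}$ fraction of the traffic. Prefixing the mirror image of the road doubles their delay, so the slowest $\varepsilon$ fraction loses about $2\ln(1/\varepsilon)$. We prove that an efficient algorithm can always do this well, and in general no better.

**Our contributions.** In Section 4 we prove the Rerouting Theorem (Theorem 1), which gives the logarithmic guarantees. A linear program assigns every traveler a route with an optimistic travel time. We then cut and reconnect the routes so that the true travel times have exponential tails.

In Section 5 we prove the matching Threshold Theorem (Theorem 2). It builds roads like the one above, on which it is NP-hard to concentrate congestion in a few lanes.

In Section 6 we beat the price of anarchy, by a small margin, in every degree (Theorem 3). In the Appendix we rule out an approximation scheme for affine latencies (Theorem 4).

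## 2 Related Work

**Maximum latency.** The closest work is that of Correa, Schulz and Stier-Moses [2007], whose inapproximability result uses unrestricted latency functions. Liu, Deng, Zeng and Chen [2018] route a $1-\varepsilon$ fraction of the demand within a factor $1/\varepsilon$ of optimal. They show that this factor is nearly tight in their setting, which treats average and maximum delay together. We optimize the maximum alone, and we use their device of discarding the slowest paths.

**Delay-constrained flows.** For constant latencies with capacities, time-expanded networks give an approximation scheme [Misra, Xue and Yang, 2009]. Our relaxation combines this technique with one copy of each edge per load level, coupled as in the work of Hall, Langkau and Skutella [2007] on flows over time. Ben-Ameur et al. [2026] study related convex relaxations for queueing delays and prove strong NP-hardness with several commodities.

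**Fairness in routing.** Roughgarden [2002] bounds the unfairness of optimal flows. Basu et al. [2017] point out that the choice of path decomposition can greatly improve the fairness of a fixed edge flow. Our rounding exploits this freedom.

**Hardness in selfish routing.** Roughgarden [2006] proves tight inapproximability results for selfish network design. We borrow his use of steep latency functions as capacities.

## 3 Model Description

**Network.** We are given a directed graph with $n$ vertices and $m$ edges, a source $s$, a sink $t$, and a demand $\rho>0$.

**Latency functions.** Each edge has a nonnegative, nondecreasing latency function $\ell_e$, which can be evaluated in polynomial time at rational points. We make the standard assumption that $x\ell_e(x)$ is convex. Two classes are of special interest:

- $\mathcal P_p$ consists of the polynomials of degree at most $p$ with nonnegative coefficients.
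- $\mathcal C_p\supset\mathcal P_p$ consists of the convex latency functions of *elasticity* at most $p$, meaning that $\ell(cx)\le c^p\ell(x)$ for all $c\ge1$.

**Flow.** A flow $f$ assigns nonnegative amounts to $s$–$t$ paths, and its *value* is their sum. If $x_e$ is the load on edge $e$, its maximum latency is
$$M(f)=\max_{P:\,f_P>0}\ \sum_{e\in P}\ell_e(x_e).$$
We write $\mathrm{OPT}$ for the infimum of $M(f)$ over flows of value $\rho$. We sometimes route along walks, since erasing cycles increases no latency.

**Nash equilibrium.** The price of anarchy of $\mathcal P_p$ is $\alpha_p=(1-p(p+1)^{-(p+1)/p})^{-1}\ge4/3$ [Roughgarden, 2003]. Computing an approximate equilibrium gives the following known guarantee [Fabrikant et al., 2004; Correa et al., 2007].

> **(EQ)** For latencies in $\mathcal P_p$ and fixed $\delta>0$, one can find in polynomial time a flow of value $\rho$ whose maximum latency is at most $\alpha_p+\delta$ times the minimum average latency.

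## 4 Rerouting Gives a Logarithmic Guarantee

**Theorem 1 (The Rerouting Theorem).** *For every $\varepsilon\in(0,1)$, one can compute, in time polynomial in the input size and $1/\varepsilon$, a flow $f$ of value $(1-\varepsilon)\rho$ with*
$$M(f)\le\big(2\ln(1/\varepsilon)+3\big)\,\mathrm{OPT}.$$
*For latencies in $\mathcal C_p$ with $p\ge2$, one can compute in polynomial time a flow of value $\rho$ with maximum latency at most $(2\ln p+2\ln\ln p+O(1))\,\mathrm{OPT}$.*

The proof takes three steps. We first solve a relaxation in which users of the same edge may be promised different loads. We then observe that the true latency of each edge is at most the average promise. Last, we use the promises to reconnect the routes. We normalize $\rho=1$.

A *plan* is a finite collection of weighted $s$–$t$ walks, in which each traversal of an edge is labeled with a *level* $z>0$. Let $x_{e,z}$ be the total weight of the traversals of $e$ at level $z$. We require
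$$\sum_z x_{e,z}/z\le1\qquad\text{for every edge }e.\tag{1}$$
The *value* of the plan is the total weight of its walks. It has *horizon* $L$ if the promised latencies $\ell_e(z)$ sum to at most $L$ along every walk. Its true loads and latencies are $x_e=\sum_zx_{e,z}$ and $a_e=\ell_e(x_e)$.

**Lemma 1.** *A plan of value $1-\delta$ and horizon $L\le(1+\delta)\mathrm{OPT}$ can be computed in time polynomial in the input size and $1/\delta$.*

*Proof.* Let $f^*$ be any flow of value 1. Round the load of each edge $e$ down to a multiple $z_e$ of $\delta/m$. Removing at most $\delta/m$ units of path flow per edge brings every load to at most $z_e$. With levels $z_e$, what remains contains a plan of value $1-\delta$ and horizon $M(f^*)$.

Guess the largest latency $H=\ell_e(z_e)$ used by this plan. There are polynomially many candidates, and $H\le M(f^*)$. If $H=0$, a maximum flow computation on the levels of latency zero finds a plan of horizon 0.

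Otherwise, let $\tau=\delta H/n$, and give each pair $(e,z)$ the integer duration $\lfloor\ell_e(z)/\tau\rfloor+1$. Each path of our plan has duration at most $M(f^*)/\tau+n$, and also at most $n(n/\delta+1)$.

For each integer $T\le n(n/\delta+1)$, the plans whose walks have duration at most $T$ are the flows in a time-expanded network that satisfy (1). Linear programming finds one of value $1-\delta$ if it exists, and it has horizon $T\tau$. The smallest horizon found over all guesses is at most $M(f^*)+\delta H\le(1+\delta)M(f^*)$. This holds for every $f^*$. ∎

**Lemma 2.** *In every plan, $x_ea_e\le\sum_zx_{e,z}\ell_e(z)$.*

*Proof.* By (1), there is a random variable that equals $z$ with probability $x_{e,z}/z$ and equals 0 otherwise. Its mean is $x_e$. Apply Jensen's inequality to $x\ell_e(x)$. ∎

**Lemma 3.** *Consider a plan of value $v$ and horizon $L$, and let $\eta\in(0,1)$. There is a flow of value at least $(1-\eta)v$, with loads at most $x_e$, in which every used path $P$ satisfies*
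$$\sum_{e\in P}a_e\le\big(1+2\ln(2/\eta)\big)L.$$

*Proof.* If $L=0$, Lemma 2 gives $a_e=0$ on all used edges. So assume $L>0$.

Mark at most one traversal on each walk, choosing a traversal of $e$ at level $z$ with probability $\ell_e(z)/L$. With the remaining probability, put the mark at the end of the walk. Let $b_e$, $m_e$ and $c_e$ be the expected weights of the traversals of $e$ before, at and after the mark. Then $x_e=b_e+m_e+c_e$, and Lemma 2 gives
$$m_e\ge x_ea_e/L.\tag{2}$$
In particular, $a_e\le L$ on every used edge.

Take two copies of the network, and let each walk cross from the first to the second at its mark. An edge $e=(u,u')$ then yields arcs $(u_1,u'_1)$, $(u_1,u'_2)$ and $(u_2,u'_2)$. They have length $a_e$ and carry flows $b_e$, $m_e$ and $c_e$. Add arcs of length zero from a new source to $s_1$, from $t_1$ to $t_2$, and from $t_2$ to a new sink. We obtain an arc flow $g$ of value $v$.

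Start a random walk at the source, always choosing an outgoing arc with probability proportional to $g$. The sink is reachable from every vertex in the support of $g$, so the walk terminates. Its expected numbers of traversals are the unique solution of the balance equations, and hence equal $g/v$.

The probability of a trajectory is the product of its arc flows, divided by $v$ and by the throughputs of its internal vertices. This expression is invariant under reversal. So the reversed walk chooses *incoming* arcs in proportion to $g$.

Let $T_1$ and $T_2$ be the lengths traveled within the two copies. Given that the walk takes edge $e$ from the first copy, it stays in that copy with probability
$$1-\frac{m_e}{b_e+m_e}\le1-\frac{a_e}{L}\le \exp(-a_e/L),$$
by (2). Consider the process that equals $\exp(\text{length so far}/L)$ in the first copy and 0 afterwards. It is a nonnegative supermartingale starting at 1, so the maximal inequality gives $\Pr[T_1>rL]\le \exp(-r)$. The same argument for the reversed walk, with $c_e$ in place of $b_e$, gives $\Pr[T_2>rL]\le \exp(-r)$.

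The total length is at most $T_1+L+T_2$. Take $r=\ln(2/\eta)$ and discard the trajectories longer than $(1+2r)L$. Project the rest to the original network, erase cycles, and multiply their probabilities by $v$. ∎

We now combine the three lemmas.

*Proof of the Rerouting Theorem.* Apply Lemma 1 with $\delta=\varepsilon/20$. If $L=0$, the plan itself suffices. Otherwise let $\eta=0.9\varepsilon$. Solve a second time-expanded program of maximum value, with capacities $x_e$, fixed latencies $a_e$, time unit $\delta L/n$ and horizon $(1+2\ln(2/\eta)+\delta)L$.

By Lemma 3, its value is at least $(1-\eta)(1-\delta)\ge1-\varepsilon$. Its loads are at most $x_e$, so its true latencies are at most $a_e$. Its maximum latency is therefore at most
$$\big(2\ln(1/\varepsilon)+2.6+\delta\big)(1+\delta)\,\mathrm{OPT}\le\big(2\ln(1/\varepsilon)+3\big)\mathrm{OPT}.$$

For $\mathcal C_p$, let $\lambda=\lceil\ln p\rceil+2$ and $\varepsilon=1/(p\lambda)$. Scaling the flow up to value 1 multiplies latencies by at most $(1-\varepsilon)^{-p}\le\lambda/(\lambda-1)$, which gives the second claim. ∎

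## 5 The Logarithm Cannot Be Avoided

**Theorem 2 (The Threshold Theorem).** *There is a constant $c_0>0$ such that, for every $\theta>0$, the following tasks are NP-hard for all sufficiently large fixed $p$ and all sufficiently small fixed $\varepsilon$:*

*(a) approximating $\mathrm{OPT}$ within a factor $(2-\theta)\ln p$, for latencies in $\mathcal C_p$;*

*(b) finding a flow of value $(1-\varepsilon)\rho$ and maximum latency at most $(2-\theta)\ln(1/\varepsilon)\,\mathrm{OPT}$, for convex latencies;*

*(c) approximating $\mathrm{OPT}$ within a factor $c_0\ln p$, for latencies in $\mathcal P_p$.*

We first define a switchboard, in which thin control flows distribute congestion among wide lanes. We then chain switchboards into a network and bound its maximum latency from above and below. Finally, we build two hard families of switchboards from projection games.

**Switchboards.** A *switchboard* is a biregular bipartite graph between *controllers* and *blocks*, in which every block has degree $D$. Each controller has $q$ *wires* and each block has $Q$ *lanes*. Some pairs (wire, lane), belonging to an adjacent controller and block, are designated as *slots*. There are also two numbers $d\in(0,q)$ and $K\ge1$.

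A *setting* gives every wire a value $w\in[0,1]$, so that the values at each controller sum to $d$. The *cost* of a lane is
$$\frac1D\sum_{\text{its slots}}\big(1-K(1-w)\big)_+,\tag{3}$$
where $w$ is the value of the slot's wire. A lane has at most $qD$ slots, so its cost is at most $q$.

The *floor* of the switchboard is the minimum, over settings, of the average over blocks of the cost of the cheapest lane. We let $A\ge2$ be an integer upper bound on $q$, $Q$, $K$ and all degrees.

**Parameters.** Fix an integer $k\ge1$, a growth rate $G\in(1,A]$ and an accuracy $\gamma\in(0,1/2]$. Below, *poly* means $(kA/\gamma)^{O(1)}$ with an absolute exponent. It does not depend on the number of blocks.

We enlarge the switchboard by taking $J=\lceil8A^4/\gamma\rceil$ *copies* of the set of blocks and $2JA^2$ *clones* of every controller. Each clone has its original slots in every copy. The result has $N$ blocks of degree $D'=2JA^2D$ and a set $U$ of controllers. Both $N/|U|$ and $|U|/N$ are at most poly.

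Greedily color $U$ with $\chi\le$ poly colors so that controllers sharing a block have different colors. Order the slots of each lane by color and then by wire index. Order all lanes, copy by copy, and order the slots of each wire accordingly. Put
$$B_j=8kqD'\,G^{|j|}.$$

**The network.** There are $2k$ stages, in the order $j=-k,\dots,-1,1,\dots,k$. Each contains its own enlarged switchboard, built as follows.

- Each slot is an arc with its own two endpoints.
- Each block has an entry vertex and an exit vertex. A lane runs from entry to exit through its slots in order, along *connectors* of capacity $B_j$.
- Each controller has two terminals. An arc of capacity $d$ joins $s$ to the first, and another joins the second to $t$. A wire runs between the terminals through its slots in order, along *wire arcs* of capacity 1.

The $2k$ occurrences of a block are chained into a *highway*.

- The exit of stage $-1$ is joined to the entry of stage 1 by a *central link* of capacity $QB_0$. Other consecutive stages $j,j+1$ are joined by a link of capacity $Q\min(B_j,B_{j+1})$.
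- Arcs of capacity $QB_k$ join $s$ to the first entry and the last exit to $t$.
- For $j>0$, an on-ramp joins $s$ to the entry of stage $j$, and an off-ramp joins the exit of stage $-j$ to $t$. Both have capacity $Q(B_j-B_{j-1})$.

The demand $\rho$ is the total capacity leaving $s$, so $\rho\le NG^k\cdot$ poly.

**Latencies.** Capacities are enforced only through latencies. Let $\Lambda\le$ poly bound the number of arcs on an $s$–$t$ path that follows one highway or one wire. An arc of capacity $c$ has latency $(\gamma/\Lambda)(x/c)^p$. A slot in stage $j$ has latency $\varphi_j(x)/D'$, where the latency function $\varphi_j$ will be chosen to satisfy
$$\varphi_j(x)\ge\big(1-K(B_j+1-x)\big)_+,\qquad\varphi_j(B_j+1)\le2.\tag{4}$$

**Tight cuts.** Any setting of the original switchboard defines a *reference flow* of value $\rho$. Each wire carries its value $w$, each slot carries $B_j+w$, and every other arc is saturated.

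Call an $s$–$t$ cut *tight* if no arc enters its source side and no slot or wire arc leaves it. The reference flow shows that such a cut has capacity $\rho$. A flow of value $\rho-\Delta$ that respects the capacities therefore leaves exactly $\Delta$ unused capacity on every tight cut.

**Lemma 4.** *Suppose that a setting and numbers $\lambda_0,\dots,\lambda_k\ge0$ with $\lambda_0\ge1$ have the following property. For every block, stage $j$ and $0\le a\le k$, at least a $G^{-a}$ fraction of the lanes satisfy $\frac1D\sum_{\text{slots}}\varphi_j(B_j+w)\le\lambda_a$. Then*
$$\mathrm{OPT}\le\lambda_0+2\sum_{a=1}^k\lambda_a+\gamma.$$

*Proof.* We decompose the reference flow into paths that follow one wire or one highway. Arcs other than slots contribute at most $\gamma$ to each path. A wire has at most $JA^2$ slots, each of latency at most $2/D'$, so its path has latency at most $1+\gamma$.

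On a highway, assign an *age* to the traffic in stage $j$. Traffic that uses the central link has age $|j|$. Traffic that uses the ramp of stage $j'$ has age $|j|-|j'|$. For $a\le|j|$, the traffic of age at least $a$ is a $G^{-a}$ fraction of the total $QB_j$.

Fill the lanes from fastest to slowest, taking the oldest traffic first. Cloning does not change the latency of a lane, so traffic of age $a$ pays at most $\lambda_a$ in that stage. A path through the central link has each age $1,\dots,k$ twice. Any other path has each age at most once. ∎

The next lemma shows that control flows gain little by leaking into the lanes and changing wires.

**Lemma 5.** *Suppose the switchboard has floor at least $\mu$. Consider a flow of value $\rho-\Delta$ that respects the capacities, with $\Delta\le\gamma|U|/(8Kq\chi)$. In every stage, the average over blocks of $\min\{q,\text{latency of the fastest lane}\}$ is at least $\mu-\gamma/2$.*

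*Proof.* Fix a stage $j$ and a controller $u$. Number the lanes that meet $u$ as $h=1,2,\dots$, in order. The slots of $u$ on each such lane are consecutive. Let $\sigma_h$ be the unused capacity of the connector just before them. Let $\sigma_0$ be the unused capacity of the arc from $s$ to $u$, and put $\epsilon_u=\sum_{h\ge0}\sigma_h$.

For a color $c$, take the cut whose source side contains $s$, all earlier stages, the entries of stage $j$, and the terminals and slots of stage $j$ with color below $c$. This cut is tight. The arcs just listed for the controllers of color $c$ are distinct, and all of them cross it. Summing over colors, the average $\bar\epsilon$ of the $\epsilon_u$ satisfies
$$\bar\epsilon\le\chi\Delta/|U|\le\gamma/(8Kq).\tag{5}$$

Let $w_i^h$ be the flow on wire $i$ of $u$ after it has passed the lanes numbered below $h$. Put
$$\beta_i^h=\sum_{i'\le i}\big(w_{i'}^{h+1}-w_{i'}^h\big).$$
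By flow conservation, lane $h$ carries $B_j-\sigma_h-\beta_i^h$ once it has passed the slots of $u$ with index at most $i$. Its capacity is $B_j$, so $\beta_i^h\ge-\sigma_h$. The sum $\sum_h\beta_i^h$ telescopes and is at most $q$. Hence $\sum_h|\beta_i^h|\le q+2\epsilon_u$.

For a copy $\kappa$, let $b(u,\kappa)$ be the sum of $|\beta_i^h|$ over all $i$ and all lanes $h$ of that copy. Then
$$\sum_\kappa b(u,\kappa)\le q(q+2\epsilon_u).\tag{6}$$

Let $\tilde w$ be the vector of wire flows of $u$ on entering copy $\kappa$. A slot of wire $i$ on a lane $h$ of this copy has load
$$B_j-\sigma_h-\beta_{i-1}^h+w_i^h\ \ge\ B_j+\tilde w_i-b(u,\kappa)-\epsilon_u.$$
Since $\beta_q^h\ge-\sigma_h$, the entries of $\tilde w$ sum to at least $d-\epsilon_u$. So there is a vector $w^{u,\kappa}\in[0,1]^q$ with sum $d$ and $w^{u,\kappa}_i\le\tilde w_i+\epsilon_u$ for all $i$. The load of the slot is then at least $B_j+w_i^{u,\kappa}-b(u,\kappa)-2\epsilon_u$.

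Averaging the vectors $w^{u,\kappa}$ over clones gives a setting $w^\kappa$ of the original switchboard. Each term of (3) is convex and $K$-Lipschitz in $w$. By (4), a lane of a block $v$ in copy $\kappa$ thus has latency at least its cost under $w^\kappa$ minus
$$\frac{Kq}{D'}\sum_{u\sim v}\big(b(u,\kappa)+2\epsilon_u\big).$$
The cheapest costs are at most $q$ and average at least $\mu$. By biregularity, (5) and (6), the displayed loss averages at most $Kq\,(2q^2/J+2\bar\epsilon)\le\gamma/2$. ∎

**Lemma 6.** *There is an absolute constant $c_1$ with the following property. If the switchboard has floor at least $\mu>\gamma$ and*
$$p\ge G^k(kA/\gamma)^{c_1},\tag{7}$$
*then every flow $f$ of value at least $(1-1/p)\rho$ has $M(f)\ge2k(\mu-\gamma)$.*

*Proof.* We may assume $M(f)\le2kq$, since $\mu\le q$. Then no capacity is exceeded by more than a factor $(2kq\Lambda/\gamma)^{1/p}$. Scale $f$ down by this factor, which increases no latency. The result respects the capacities and has value $\rho-\Delta$, where
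$$\Delta\le\frac{\rho\,\big(1+\ln(2kq\Lambda/\gamma)\big)}p\le\frac{NG^k\cdot\mathrm{poly}}p.$$
For large $c_1$, Lemma 5 applies and also $2\Delta/(QB_0)\le\gamma N/(2q)$.

Call a highway *live* if its central link carries more than $QB_0/2$. The cut whose source side consists of $s$ and the negative stages is tight, and all central links cross it. So at most $\gamma N/(2q)$ highways are not live.

A highway has at most $2kQqD'$ slots, so the wire arcs touching it have total capacity at most $4kQqD'=QB_0/2$. On a live highway, some used path therefore crosses the central link and avoids all these arcs. On-ramps come after the central link and off-ramps come before it. This path must thus traverse a whole lane in each of the $2k$ stages.

Sum the bound of Lemma 5 over all stages and highways. Each highway that is not live contributes at most $2kq$, so the live ones contribute at least $2kN(\mu-\gamma)$. One of them contributes at least $2k(\mu-\gamma)$. ∎

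**Projection games.** A projection game $\Gamma$ has a simple biregular bipartite graph on $X\cup Y$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_{xy}:\Sigma_X\to\Sigma_Y$ for each edge. Its value is the largest fraction of edges on which a labeling can make $\pi_{xy}$ send the label of $x$ to the label of $y$. The game $\Gamma^r$ is its $r$-fold product.

We use the following consequence of the PCP theorem [Arora et al., 1998], its bounded-occurrence form [Feige, 1998], and parallel repetition [Raz, 1998].

> **(PG)** For projection games whose degrees and alphabet sizes are absolute constants, it is NP-hard to distinguish $\mathrm{val}(\Gamma)=1$ (YES) from $\mathrm{val}(\Gamma^r)\le64^{-r}$ for all $r\ge1$ (NO).

*Proof of the Threshold Theorem, parts (a) and (b).* Fix a large integer $Q$. Let $\gamma=1/Q^2$ and $G=Q/(Q-1)$. Replace $\Gamma$ by a fixed power whose value in the NO case is at most $\gamma^2$.

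The controllers are the vertices $x\in X$, with wires indexed by $\Sigma_X$ and $d=K=1$. The blocks are the pairs $(y,F)$ with $y\in Y$ and $F:\Sigma_Y\to\{1,\dots,Q\}$. For each edge $xy$, wire $i$ of $x$ has a slot on lane $F(\pi_{xy}(i))$ of every block $(y,F)$. The bound $A$ depends only on $Q$.

Let $\varphi_j(x)=\nu+(x-B_j)_+$ with $\nu=\gamma/(kq)$. This function is convex and satisfies (4). Its elasticity is at most $B_j/\nu$, which is at most $p$ under (7) once $c_1$ is large.

In the YES case, give value 1 to the wires of a perfect labeling and 0 to all others. In each block, the $D$ slots of value 1 all lie on one lane. Lemma 4 applies with $\lambda_0=1+\gamma/k$ and $\lambda_a=\gamma/k$ for $a\ge1$. Hence $\mathrm{OPT}\le1+4\gamma$.

In the NO case, view a setting as a random labeling of $X$. Let $\omega_y$ be the distribution of the projected label of a random neighbor of $y$. Drawing the label of $y$ from $\omega_y$ shows that $\mathbb E_y\|\omega_y\|_2^2\le\gamma^2$. Lane $b$ of $(y,F)$ costs $\omega_y(F^{-1}(b))$. A random $F$ merges two distinct labels with probability $1/Q$, so
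$$\mathbb E_F\sum_b\big(\omega_y(F^{-1}(b))-1/Q\big)^2\le\|\omega_y\|_2^2.$$
By Cauchy–Schwarz, the floor is at least $1/Q-\gamma$. By Lemma 6, every flow of value at least $(1-1/p)\rho$ has maximum latency at least $2k(1/Q-2\gamma)$.

Choose the largest $k$ satisfying (7). Since $\ln G\le1/(Q-1)$, we have $k\ge(1-o(1))(Q-1)\ln p$ as $p\to\infty$. The ratio between the two cases is at least
$$(2-o(1))\,\frac{(1-1/Q)(1-2/Q)}{1+4/Q^2}\,\ln p.$$
For fixed $p$ the network has size polynomial in $\Gamma$. Taking $Q$ large proves (a), and taking $p=\lfloor1/\varepsilon\rfloor$ proves (b). ∎

Polynomials with nonnegative coefficients cannot reproduce the kink of this $\varphi_j$. For part (c) we instead give the lanes a geometric range of speeds.

*Proof of the Threshold Theorem, part (c).* Let $\Gamma$ be as in (PG). Put $G=|\Sigma_X|$, $\gamma=1/8$ and $K=r=\lceil\ln k\rceil$.

Identify $\Sigma_Y$ with a subset of a fixed vector space over $\mathbb F_{32}$. A *hash* is a map $F=(F_1,\dots,F_r):\Sigma_Y^r\to\mathbb F_{32}^r$ in which $F_i$ is a linear form in the first $i$ labels. Write $\mathrm{pre}(\cdot,\cdot)$ for the length of the longest common prefix. A uniformly random hash satisfies
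$$\Pr_F[F(z)=F(z')]=32^{\mathrm{pre}(z,z')-r}.\tag{8}$$

The blocks are the vertices $x\in X^r$, with lanes indexed by $\Sigma_X^r$. The controllers are the pairs $(y,F)$ with $y\in Y^r$. Each has $q=32^r$ wires, indexed by $\mathbb F_{32}^r$. For each edge $xy$ of $\Gamma^r$ and each $F$, lane $b$ of $x$ has a slot on wire $F(\pi_{xy}(b))$ of $(y,F)$. Every lane has exactly $D$ slots, and $A=2^{O(r^2)}$. Put
$$d=q-\frac1r\sum_{i=1}^r32^{r-i},\qquad\varphi_j(x)=\Big(\frac{x}{B_j+1}\Big)^{r(B_j+1)}.$$
Bernoulli's inequality gives (4). We also have $\varphi_j(B_j+w)\le e^{-r(1-w)}$. The exponent is an integer, and it is at most $p$ under (7) once $c_1$ is large.

In the YES case, take a perfect labeling $b^*,z^*$ of $\Gamma$ and apply it coordinatewise. Give wire $\xi$ of $(y,F)$ the value $1-\mathrm{pre}(\xi,F(z^*(y)))/r$. These values sum to $d$.

For $a\le r$, a $G^{-a}$ fraction of the lanes of $x$ agree with $b^*(x)$ in their first $a$ labels. Projection and hashing preserve this agreement, so all slots of these lanes have $w\le1-a/r$. Lemma 4 applies with $\lambda_a=e^{-\min(a,r)}$ and gives
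$$\mathrm{OPT}\le1+2\Big(\frac1{e-1}+ke^{-r}\Big)+\gamma<5.$$

In the NO case, fix a setting and let $b(x)$ be a cheapest lane of $x$. Choose a random $y\in Y^r$ and two independent random neighbors $x,x'$. Let $z=\pi_{xy}(b(x))$ and $z'=\pi_{x'y}(b(x'))$. We claim that
$$\Pr[\mathrm{pre}(z,z')\ge i]\le64^{-i}.$$

To see this, label $\Gamma^i$ at random as follows. Draw $r-i$ edges of $\Gamma$ and use their endpoints to extend all vertices to $r$ coordinates. Label $x$ with the first $i$ labels of $b(x)$. Label $y$ with the first $i$ labels of $z'$, for a random neighbor $x'$. The expected fraction of satisfied edges is the probability above, and the claim follows.

By (8), we conclude that
$$\Pr[F(z)=F(z')]\le32^{-r}\sum_{i\ge0}(32/64)^i=2/q.$$

Call a wire *relieved* if $r(1-w)>1/2$. At each controller the quantities $r(1-w)$ sum to at most $q/31$, so at most $2q/31$ wires are relieved. By Cauchy–Schwarz, wire $F(z)$ of $(y,F)$ is relieved with probability at most $\sqrt{(2q/31)(2/q)}<1/2$.

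By biregularity, this wire is distributed as the wire of a random slot on the cheapest lane of a random block. A wire that is not relieved contributes a term of at least $1/2$ to (3). So the floor is at least $1/4$, and Lemma 6 gives $\mathrm{OPT}\ge k/4$.

Condition (7) reads $p\ge G^k2^{O(\log^2k)}$. It holds for $k=\lfloor\ln p/(2\ln G)\rfloor$ when $p$ is large. The ratio between the two cases is then at least $k/20=\Omega(\log p)$. ∎

## 6 Beating Selfish Routing in Every Degree

Theorem 1 improves on $\alpha_p$ only for large $p$. A different use of the same relaxation gives a strict improvement for all $p$. Either the plan nearly keeps its promises, or its average latency is low enough to strengthen the guarantee of the equilibrium.

**Theorem 3.** *For every fixed $p\ge1$ and latencies in $\mathcal P_p$, one can compute in polynomial time a flow of value $\rho$ with maximum latency at most $\big(1-(80p)^{-2}\big)\alpha_p\,\mathrm{OPT}$.*

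*Proof.* Normalize $\rho=1$. Divide the weights and levels of the plan from Lemma 1 by $1-\delta$. This gives a plan of value 1 and horizon $L\le(1+\delta)(1-\delta)^{-p}\,\mathrm{OPT}$. By Lemma 2, its average latency $C=\sum_ex_ea_e$ is at most $L$.

Let $g=1/(6272p^2)$. If $C\le(1-g)L$, then (EQ) gives maximum latency at most $(\alpha_p+\delta)(1-g)L$.

Suppose instead that $C>(1-g)L$. For each edge with $x_ea_e>0$, let $Z_e$ equal $z$ with probability $x_{e,z}/x_e$, and put $Y_e=\ell_e(Z_e)/a_e$. By (1) we have $\mathbb E[x_e/Z_e]\le1$, and hence $\mathbb E\ln Z_e\ge\ln x_e$. Since $\ell_e$ has nonnegative coefficients, $\ln\ell_e(x)$ is convex and nondecreasing in $\ln x$. Therefore $\mathbb E\ln Y_e\ge0$.

The inequality $(1-y)_+^2\le2(y-1-\ln y)$ now gives
$$\sum_ex_ea_e\,\mathbb E(1-Y_e)_+^2\le2\sum_ex_ea_e(\mathbb EY_e-1)\le2(L-C)\le2gL.$$
By Cauchy–Schwarz,
$$\sum_{e,z}x_{e,z}\big(a_e-\ell_e(z)\big)_+\le\sqrt{2g}\,L=\frac L{56p}.$$
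So the walks whose true latency exceeds $8L/7$ have total weight at most $1/(8p)$. Discard them and scale the rest to value 1, which multiplies latencies by at most $(1-1/(8p))^{-p}\le8/7$. The maximum latency is at most $\frac{64}{49}L<(1-g)\alpha_pL$.

Since $g>(80p)^{-2}$, a small enough $\delta$ completes both cases. ∎

## 7 Conclusion

For the slowest traveler, efficient planning offers an exponentially better guarantee than selfish routing. Unless P = NP, the best factor is $(2+o(1))\ln p$ for convex latencies of elasticity $p$, and $\Theta(\log p)$ for polynomials of degree $p$ with nonnegative coefficients.

Two quantitative questions remain. The first is the leading constant for polynomials, which we show only to be positive and at most 2. The second is the exact threshold in small degree. For affine latencies, Theorems 3 and 4 place it strictly between 1 and $4/3$, and we have not tried to optimize either margin.

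## References

- Arora, S., Lund, C., Motwani, R., Sudan, M., and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. *Journal of the ACM*, 45(3).
- Basu, S., Yang, G., Lianeas, T., Nikolova, E., and Chen, Y. (2017). Reconciling selfish routing with social good. arXiv:1707.00208.
- Ben-Ameur, W., Beraud-Sudreau, G., Kerivin, H., and Martin, S. (2026). On the delay-constrained maximum concurrent flow problem. arXiv:2609.05068.
- Correa, J. R., Schulz, A. S., and Stier-Moses, N. E. (2007). Fast, fair, and efficient flows in networks. *Operations Research*, 55(2):215–225. Preliminary version in IPCO 2004.
- Fabrikant, A., Papadimitriou, C., and Talwar, K. (2004). The complexity of pure Nash equilibria. In *STOC*.
- Feige, U. (1998). A threshold of ln n for approximating set cover. *Journal of the ACM*, 45(4).
- Hall, A., Langkau, K., and Skutella, M. (2007). An FPTAS for quickest multicommodity flows with inflow-dependent transit times. *Algorithmica*, 47(3).
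- Liu, Q., Deng, L., Zeng, H., and Chen, M. (2018). A tale of two metrics in network delay optimization. In *INFOCOM*.
- Misra, S., Xue, G., and Yang, D. (2009). Polynomial time approximations for multi-path routing with bandwidth and delay constraints. In *INFOCOM*.
- Raz, R. (1998). A parallel repetition theorem. *SIAM Journal on Computing*, 27(3).
- Roughgarden, T. (2002). How unfair is optimal routing? In *SODA*.
- Roughgarden, T. (2003). The price of anarchy is independent of the network topology. *Journal of Computer and System Sciences*, 67(2).
- Roughgarden, T. (2006). On the severity of Braess's paradox: Designing networks for selfish users is hard. *Journal of Computer and System Sciences*, 72(5).

## Appendix: Affine Latencies Admit No Approximation Scheme

**Theorem 4.** *There is a constant $\tau>0$ such that, for latencies in $\mathcal P_1$, it is NP-hard to distinguish $\mathrm{OPT}\le6$ from $\mathrm{OPT}\ge6+\tau$.*

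*Proof.* Consider 3-CNF formulas with $n$ variables, each occurring exactly five times, and $m=5n/3$ clauses. For some constant $\eta>0$, it is NP-hard to distinguish satisfiable formulas from those in which at most $(1-\eta)m$ clauses can be satisfied [Feige, 1998]. Fix $K\ge35$ with $(1-\eta)/(2K)<1/(2K+5)$.

Create a vertex for every variable, literal and clause, with the following arcs.

- From $s$ to each variable there is a *constant arc* of latency 4 and a *linear arc* of latency $x$.
- From $s$ to each clause there is an arc of latency $Kx$.
- From each variable and each clause to its literals there are arcs of latency 0.
- From each literal to $t$ there is an arc of latency $x$.

The demand is $\rho=5n+3m/(2K+5)$.

Suppose the formula is satisfiable. Let each clause send $w=6/(2K+5)$ through a true literal. If the true literal of a variable receives $W\le5w$ in this way, send it a further $3-W/2$ through the linear arc. Send 2 units through the constant arc to the false literal. Paths through variables have latency 6, and paths through clauses have latency at most $Kw+3+5w/2=6$. The value is $5n+mw/2=\rho$.

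Now suppose at most $(1-\eta)m$ clauses can be satisfied. Take a flow of maximum latency at most $6+\tau$, with $\tau\le1$. Each clause sends at most $7/K$, so the two literals of a variable together receive at most 1 from clauses.

Call a literal *heavy* if its load $y$ exceeds $2+\tau$. A heavy literal receives nothing from the constant arc, so it must receive flow from the linear arc. The load $x$ of that arc therefore satisfies $x+y\le6+\tau$. There are three cases for a variable.

- If neither literal is heavy, their total load is at most $4+2\tau$.
- If both are heavy, then $x<4$ and their total load is at most 5.
- If exactly one is heavy and it receives $W$ from clauses, then $x\ge y-W$, so $y\le(6+\tau+W)/2$. The total load is at most $5+2\tau+W/2$, and at most $5+\tau$ when $y<3$.

Set a literal to true if it is the only heavy literal of its variable and has load $y\ge3$. Every clause that sends flow to such a literal is satisfied, and it sends at most $(3+\tau)/K$. The value of the flow is thus at most
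$$(5+2\tau)n+(1-\eta)m\,\frac{3+\tau}{2K}.$$
By the choice of $K$, this is less than $\rho$ for a small enough constant $\tau$. ∎
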